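\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\OT}{\operatorname{OT}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\title{A short proof of the mean-cost formula\\ for random matching in two dimensions}
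\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two independent $n$-point samples are drawn from two densities on a convex
planar domain or a flat torus and are matched at minimum total squared
distance. Xu recently determined the expected cost through its constant
term, with an error $O(n^{-1/180}\log n)$. We give a short, self-contained
proof of this formula. It has error $O(n^{-1/45})$ and needs no smoothness
of the boundary.

Instead of smoothing the sample, we add a quadratic penalty on the
potential in the dual transport problem. Differentiating in the strength
of the penalty produces the spectral term. A maximum principle shows that
the penalized potentials are uniformly small, and a dual problem with small
potentials is almost additive over cells for elementary reasons. The
argument uses no heat-kernel estimates and no analysis at corners.
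\end{abstract}

\section{Introduction}
Let $\Omega$ be a flat torus $\R^2/\Gamma$ or the closure of a bounded
convex domain in $\R^2$, with its usual distance $d$. Take independent
\emph{sources} $X_1,\dots,X_n$ with law $\mu=p\,dx$ and \emph{targets}
$Y_1,\dots,Y_n$ with law $\nu=q\,dx$. The cheapest way to pair them costs
\[
 M_n(\mu,\nu)=\min_{\sigma\in S_n}\sum_i d(X_i,Y_{\sigma(i)})^2 .
\]
To first order this is $n$ times the squared Wasserstein distance
$W_2^2(\mu,\nu)$. The difference $\E M_n(\mu,\nu)-nW_2^2(\mu,\nu)$ is called
the \emph{excess matching cost}. Xu~\cite{Xu} computed it up to an error
that vanishes as $n\to\infty$. The purpose of this paper is to reach the
same formula by a much shorter route.

\subsection{The statistical-physics prediction}
For uniform sampling on a space of unit area, Caracciolo, Lucibello,
Parisi, and Sicuro~\cite{CLPS} linearized the transport problem to a Poisson
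equation and predicted an expected cost $(\log n)/(2\pi)$ plus a constant.
Benedetto, Caglioti, Caracciolo, D'Achille, Sicuro, and
Sportiello~\cite{BCCDS} predicted that the geometry enters the correction
only through a regularized sum of inverse Laplace eigenvalues. The
linearization fails at the scale of the interparticle distance, and that
scale contributes to the constant. A proof must therefore separate a linear
contribution from long distances and a universal nonlinear contribution
from short ones.

\subsection{Main result}
Let $T$ be the quadratic optimal transport map from $\mu$ to $\nu$, and
let $H=DT$. Following~\cite{Xu}, put
\[
 dA_H=\sqrt{\det H}\,dx,\qquad A_H=\int_\Omega dA_H,\qquad
 \rho_H=\frac p{\sqrt{\det H}} .
\]
Let $\cL=-p^{-1}\diver(pH^{-1}\nabla\,\cdot\,)$, with Neumann or periodic
boundary conditions. This is the self-adjoint operator on $L^2(\mu)$ with form
\[
 \cE(f,g)=\int H^{-1}\nabla f\cdot\nabla g\,d\mu,\qquad f,g\in W^{1,2}(\Omega).
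\]
Its positive eigenvalues $\lambda_1\le\lambda_2\le\cdots$ define the
\emph{spectral finite part}
\begin{equation}\label{eq:h}
 h_H=\lim_{t\downarrow0}\Bigl\{F(t)-\frac{A_H}{4\pi}\log\frac1t\Bigr\},
 \qquad F(t)=\sum_{j\ge1}\frac{e^{-t\lambda_j}}{\lambda_j}.
\end{equation}

\begin{theorem}[Mean-cost formula]\label{thm:main}
There is a universal constant $\beta\in\R$ with the following property.
Let $\Omega$ be a flat torus or the closure of a bounded convex planar
domain. Suppose that $p,q$ are strictly positive and Lipschitz on $\Omega$,
that $T$ is a diffeomorphism, and that $H$ is Lipschitz and uniformly
positive definite. Then the limit~\eqref{eq:h} exists, and
\[
 \E M_n(\mu,\nu)-nW_2^2(\mu,\nu)
 =\frac{A_H}{2\pi}\log n+A_H\beta+2h_H
  +\frac1{2\pi}\int_\Omega\log\rho_H\,dA_H+O_{\Omega,p,q}(n^{-1/45}).
\]
\end{theorem}

This contains~\cite[Theorem~1]{Xu}, where $p,q,T$ are smooth, the boundary
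is piecewise smooth, and the error is $O(n^{-1/180}\log(en))$.
The extensions to curved surfaces and general costs in~\cite{Xu} are not
treated here.

\subsection{Relation to prior work}
The logarithmic growth goes back to Ajtai, Koml\'os, and
Tusn\'ady~\cite{AKT}. For $\mu=\nu$, the leading coefficient was established
by Ambrosio, Stra, and Trevisan~\cite{AST} and extended
in~\cite{AG,AGT}. Goldman, Huesmann, and Otto~\cite{GHO} reduced the
semidiscrete remainder on the torus to $O(\log\log n)$. Recent work
on fluctuations~\cite{FM} and on boundary conditions in higher
dimensions~\cite{HW} concerns different questions. To our knowledge,
\cite{Xu} contains the only previous proof of the formula.

We keep Xu's overall plan: pass to a semidiscrete problem, split off a
spectral term, and evaluate the rest by subdivision. Subdivision has a long
history in matching; see~\cite{BB,GT,AGT}. We also take three specific ideas
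from~\cite{Xu}: the subtraction of the population potentials, the averaging
identity (Theorem~\ref{thm:avg} below), and the Taylor expansion along
transport paths in~\cite[Lemma~C.3]{Xu}, which underlies our
Lemma~\ref{lem:lin}. That expansion uses the injectivity of displacement
interpolation, as in McCann~\cite{McCann}. All of these steps are proved
below, and no result of~\cite{Xu} is assumed.

Our penalized problem is the dual of one step of the scheme of Jordan,
Kinderlehrer, and Otto~\cite{JKO} for a quadratic energy. Such duals are
studied in~\cite{JKT,Sarrazin}. The penalty plays the role of the massive
term in stochastic homogenization~\cite{GO}, and our cap on the potentials
resembles the fee for unmatched points in W\"astlund's diluted
matching~\cite{Wastlund}. Our proof of the averaging identity uses the
classical fact that the mean of a mixed volume of independent bodies is the
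volume of their mean body; see~\cite{Vitale}, and~\cite{FHLW} for its use in
allocation problems. Lu~\cite[Lemma~3.4]{Lu} evaluates a different mixed
volume by monotonicity and assignment duality, the two tools we use as well.

\subsection{Key ideas: screening in place of smoothing}
After the reduction to a semidiscrete problem, we must transport $\mu$ to a
random atomic measure $\eta$. We subtract $\frac s2\int\phi^2\,d\mu$ from the
Kantorovich dual objective and call the resulting maximum the \emph{screened
cost} $U_s$. Thus $U_0$ is the cost we want. Write $\phi_s$ for the
maximizing potential.

\paragraph{The spectral term is an integral in $s$.}
The envelope formula gives $U_0-U_m=\frac12\int_0^m\|\phi_s\|^2\,ds$, with
the norm of $L^2(\mu)$. This expression contains no gradient, so it hardly
sees the short scales. We may therefore replace $\phi_s$ by the solution of
$(\cL+s)f_s=\eta-\mu$. Only $L^2$ closeness is needed, and it follows from
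$W^{2,2}$ regularity, which holds on every convex domain. This replaces the
Hessian concentration bounds, flows, and corner cutoffs of~\cite{Xu}.

\paragraph{Screened potentials are small.}
Comparing level sets shows that $|\phi_s|\le5\delta/s$ when $\eta$ and $\mu$
agree up to relative error $\delta$ on the cells of a fine partition. With
high probability, we can then impose $|\phi|\le K=5\delta/m$ at $s=m$ without
changing the maximum.

\paragraph{Small potentials are local.}
Under this cap, the dual constraint is void for points more than $C\sqrt K$
apart, and the cost is Lipschitz in the measures for total variation. Gluing
cells, freezing coefficients, and passing to a Poisson sample each take a
few lines. No transport plan has to be repaired at a cell boundary.

\paragraph{Convergence comes from the freedom in $m$.}
We obtain one formula valid for a range of $m$. Holding $m/n$ fixed as $n$
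varies proves that the universal constant exists. Holding $m$ fixed proves
that the spectral term converges, so no heat-trace expansion is required.

\subsection{Organization and notation}
Sections~\ref{sec:avg} and~\ref{sec:screen} contain the two reductions.
Section~\ref{sec:sub} evaluates the capped cost, and
Section~\ref{sec:formula} proves Theorem~\ref{thm:main}.

We write $\mu(f)=\int f\,d\mu$, and use $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$.
The constant $C$ may change from line to line and depends only on
$\Omega,p,q$, as do the constants in $O(\cdot)$ and $\asymp$.
We may assume $n$ is large. Balls of radius $r\le1$ in $\Omega$ have
$\mu$-measure at least $r^2/C$, by convexity when there is a boundary.
We use two standard facts, whose proofs are recalled in
Appendix~\ref{app}:
\begin{equation}\label{eq:facts}
 \lambda_j\ge j/C,\qquad
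 \|g\|_\infty+\|g\|_{W^{2,2}}\le C\|\cL g\|
 \quad\text{for }g\in\operatorname{Dom}(\cL),\ \mu(g)=0 .
\end{equation}

\section{Bipartite-to-semidiscrete reduction}\label{sec:avg}
This section expresses the excess matching cost exactly as the expected cost
of transporting $\mu$ to a randomly weighted sample from $\mu$. Both steps
are due to Xu. The proof of the second is different from the combinatorial
one in~\cite{Xu}.

\subsection{Removing the population cost}
By Brenier's theorem~\cite{Villani}, $T=\nabla\Phi$ with $\Phi$ convex.
On a torus, the periodic version~\cite{CE} gives a convex $\Phi$ on $\R^2$,
of class $C^2$ for positive H\"older densities, such that $\Phi-|x|^2/2$ is
periodic and $\nabla\Phi$ lifts $T$; we denote this lift by $T$ as well. Put
\begin{equation}\label{eq:D}
 D(x,z)=\Phi(x)-\Phi(z)-T(z)\cdot(x-z)
 =\int_0^1(1-u)\,H(z+u(x-z))[x-z,x-z]\,du .
\end{equation}
Set $c=D$ on a domain and $c(x,z)=\min_{\tau\in\Gamma}D(x,z+\tau)$ on a
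torus. Then $d^2/C\le c\le Cd^2$, the functions $c(\cdot,z)$ are
$C$-Lipschitz, and $c(x,z)=D(x,z)$ when $|x-z|\le1/C$.

Let $\alpha(x)=|x|^2/2-\Phi(x)$ and
$\alpha'(z)=|z-Tz|^2/2-\alpha(z)$; both are periodic on a torus.
Expanding the square, and minimizing over lifts on a torus, gives
\[
 \tfrac12d(x,Tz)^2=\alpha(x)+\alpha'(z)+c(x,z).
\]
Taking $z=x$ shows that $\mu(\alpha+\alpha')=\frac12W_2^2(\mu,\nu)$.
The points $Z_j=T^{-1}Y_j$ are independent with law $\mu$, and the terms
$\alpha,\alpha'$ contribute the same amount to every matching. Hence
\begin{equation}\label{eq:gap}
 \E M_n(\mu,\nu)-nW_2^2(\mu,\nu)=2\,\E\min_\sigma\sum_ic(X_i,Z_{\sigma(i)}).
\end{equation}

\subsection{The averaging identity}
Let $\Delta$ be the simplex of probability vectors in $\R^n$. Given a bounded
measurable $\mathbf c=(c_1,\dots,c_n):\Omega\to\R^n$ and $w\in\Delta$, let
$\mathsf T(w)$ be the infimum of $\int\mathbf c\cdot\pi\,d\mu$ over
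measurable $\pi:\Omega\to\Delta$ with $\int\pi\,d\mu=w$.

\begin{theorem}[Averaging identity {\cite[Theorem~2]{Xu}}]\label{thm:avg}
If $w$ is uniform on $\Delta$, then
\[
 \E\min_\sigma\sum_ic_{\sigma(i)}(X_i)=n\,\E\,\mathsf T(w).
\]
\end{theorem}

We use Minkowski's theorem~\cite[Section~5.1]{Schneider}: for nonempty compact
convex sets $\cK_i\subset\R^n$ and $t_i\ge0$, the volume of $\sum_it_i\cK_i$ equals
$\sum t_{i_1}\cdots t_{i_n}\MV(\cK_{i_1},\dots,\cK_{i_n})$, where the mixed
volume $\MV$ is symmetric and increases under inclusion in each argument.

\begin{proof}
Let $n\ge2$. Both sides are continuous under uniform approximation of
$\mathbf c$, so we may assume that $\mathbf c$ takes finitely many values
$a^1,\dots,a^N\in\R^n$.

\emph{The right side is a polynomial.}
For $t\in[0,\infty)^N$, $|t|=\sum_it_i$, and $w\in|t|\Delta$, set
\[
 \mathsf T_t(w)=\min\Bigl\{\sum_it_i\,a^i\cdot w^i:\ w^i\in\Delta,\
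      \sum_it_iw^i=w\Bigr\},\qquad
 P(t)=\int_{|t|\Delta}\mathsf T_t(w)\,dw .
\]
We identify $w$ with its first $n-1$ coordinates and normalize $dw$ so that
$\Delta$ has measure one. Fix $\Lambda$ larger than all entries under
consideration, and let
$\cK(a)=\{(w,y):w\in\Delta,\ a\cdot w\le y\le\Lambda\}$. Then
$\sum_it_i\cK(a^i)$ is the region $\mathsf T_t(w)\le y\le\Lambda|t|$ over
$|t|\Delta$, of volume $\Lambda|t|^n-P(t)$. Therefore
\[
 P(t)=\sum_{i_1,\dots,i_n}t_{i_1}\cdots t_{i_n}G(a^{i_1},\dots,a^{i_n}),
\]
where $G(a^1,\dots,a^n)=\Lambda-\MV(\cK(a^1),\dots,\cK(a^n))$ is symmetric
in its arguments and nondecreasing in every entry. Taking
$t_i=\mu(\mathbf c=a^i)$ gives
$\E\,\mathsf T(w)=\E\,G(\mathbf c(X_1),\dots,\mathbf c(X_n))$.

\emph{Its coefficients are assignment costs.}
It remains to prove
\begin{equation}\label{eq:G}
 nG(a^1,\dots,a^n)=\min_\sigma\sum_ia^i_{\sigma(i)}.
\end{equation}
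Take $N=n$, so that $n!\,G$ is the coefficient of $t_1\cdots t_n$ in $P$.
Adding $x_i+y_j$ to each $a^i_j$ adds $x\cdot t+y\cdot w$ to $\mathsf T_t(w)$,
and so adds $|t|^{n-1}x\cdot t+|t|^n\sum_jy_j/n$ to $P$. Both sides
of~\eqref{eq:G} then increase by $\sum_ix_i+\sum_jy_j$. By duality for the
assignment problem and a reordering of the $a^i$, we may thus assume
$a^i_j\ge0$ and $a^i_i=0$, and we must show that $G=0$.

By monotonicity and homogeneity it suffices to check this for the zero matrix,
where $P=0$, and for $a^i_j=\1_{\{i\ne j\}}$. In the latter case
$\mathsf T_t(w)=\sum_i(t_i-w_i)_+$, so
\[
 P(t)=(n-1)\sum_it_i^2\int_0^1(1-u)(|t|-ut_i)^{n-2}\,du .
\]
Every monomial here is divisible by a square. The coefficient of
$t_1\cdots t_n$ therefore vanishes.
\end{proof}

Let $E_1,E_2,\dots$ be independent mean-one exponential variables, independent
of the $Z_j$. The vector with entries $w_j=E_j/\sum_{i\le n}E_i$ is uniform on
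$\Delta$. Write $\OT_c$ for the optimal transport cost associated with $c$, and
apply Theorem~\ref{thm:avg} with $c_j=c(\cdot,Z_j)$, conditionally on the
targets. Then~\eqref{eq:gap} becomes
\begin{equation}\label{eq:un}
 \E M_n(\mu,\nu)-nW_2^2(\mu,\nu)=2u_n,\qquad
 u_n=n\,\E\OT_c(\mu,\eta),\qquad \eta=\sum_{j\le n}w_j\delta_{Z_j}.
\end{equation}
Almost surely the atoms of $\eta$ are distinct and have positive masses.

\section{Semidiscrete-to-screening reduction}\label{sec:screen}
This section separates a spectral term from $u_n$. Call a pair $(\phi,\psi)$
of bounded Borel functions \emph{feasible} if $\psi(z)-\phi(x)\le c(x,z)$ for all
$x,z\in\Omega$. For $s\ge0$, define the screened cost
\[
 U_s=\sup_{(\phi,\psi)\text{ feasible}}J_s(\phi,\psi),\qquad
 J_s(\phi,\psi)=\eta(\psi)-\mu\Bigl(\phi+\frac s2\phi^2\Bigr).
\]
Kantorovich duality~\cite[Theorem~5.10]{Villani} gives $U_0=\OT_c(\mu,\eta)$.
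For parameters $m>0$ and $0<\delta\le1/10$, define the \emph{capped cost}
\begin{equation}\label{eq:V}
 V=\sup\bigl\{J_m(\phi,\psi):(\phi,\psi)\text{ feasible},\
        |\phi|,|\psi|\le K\bigr\},\qquad K=\frac{5\delta}m .
\end{equation}
The spectral term is
\[
 R(m)=\sum_{j\ge1}\Bigl(\frac1{\lambda_j}-\frac1{\lambda_j+m}\Bigr),
\]
and $R(m)\le C\log(2+m)$ by~\eqref{eq:facts}.

\begin{theorem}[Semidiscrete-to-screening reduction]\label{thm:screen}
If $n\ge C$, $0<\delta\le1/10$, and $1\le m\le n\delta^4/\log^4n$, then
\[
 u_n=n\,\E V+R(m)+O\bigl(\sqrt\delta\,\log^{11}n\bigr).
\]
\end{theorem}

The next three lemmas are deterministic. Randomness enters only in
Section~\ref{subsec:proof}.

\subsection{The screened problem}
Only the values of $\psi$ at the atoms of $\eta$ matter. On a torus, we regard
functions as periodic and replace the atoms by all their lifts. In both
settings, put
\[
 \psi^c(x)=\max_{z\text{ atom}}\{\psi(z)-D(x,z)\},
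\]
and let $S(x)$ be the maximizing atom. For $z\ne z'$, the difference
$D(x,z)-D(x,z')$ is a nonconstant affine function of $x$. Hence $S$ is well
defined off a null set and is constant on convex cells. Also
$c(x,Sx)=D(x,Sx)$.

\begin{lemma}[Optimal potentials]\label{lem:opt}
For $s>0$, the supremum $U_s$ is attained by a pair $(\phi_s,\psi_s)$ with
$\phi_s=\max\{\psi_s^c,-1/s\}$. The map $S$ associated with $\psi_s$ pushes
$\omega\mu$ forward to $\eta$, where $\omega=1+s\phi_s\ge0$. Moreover,
$\phi_s$ is $C$-Lipschitz, $\mu(\phi_s)=0$, $\|\phi_s\|_\infty\le C$, and
\begin{equation}\label{eq:env}
 \int c(x,Sx)\,\omega\,d\mu\le U_0,\qquad
 U_0-U_m=\frac12\int_0^m\|\phi_s\|^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\psi$, the best choice is $\phi=\max\{\psi^c,-1/s\}$. Writing
$\psi_j=\psi(Z_j)$, we are left to maximize
\[
 \sum_jw_j\psi_j-\mu\bigl(\Theta(\psi^c)\bigr),\qquad
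 \Theta(t)=\frac{(1+st)_+^2-1}{2s},
\]
over $\R^n$. We have $\psi^c\ge\max_j\psi_j-C$, and $\Theta$ is nondecreasing,
bounded below, and quadratic at $+\infty$. Since all $w_j>0$, the objective
tends to $-\infty$ at infinity and has a maximizer. Its derivative in
$\psi_j$ is $w_j-\int_{\{S=Z_j\}}\omega\,d\mu$ by dominated convergence,
which proves $S_\#(\omega\mu)=\eta$. Comparing total masses gives
$\mu(\phi_s)=0$. As a maximum of $C$-Lipschitz functions, $\phi_s$ is
$C$-Lipschitz, and hence bounded by $C$.

Wherever $\omega>0$, we have $\psi_s(Sx)=\phi_s(x)+c(x,Sx)$. Integrating
against $\omega\mu$ gives
$U_s=\int c(x,Sx)\,\omega\,d\mu+\frac s2\|\phi_s\|^2$, and $U_s\le U_0$.
Finally, $s\mapsto U_s$ is a supremum of nonincreasing affine functions.
It is therefore convex and continuous at $0$, and $-\frac12\|\phi_s\|^2$ is a
subgradient at $s$. Integrating proves the last identity.
\end{proof}

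Thus screening allows the source density to change from $1$ to $\omega$, at
the price $\|\omega-1\|^2/(2s)$.

\subsection{A maximum principle}
If $\eta$ is close to $\mu$ on small cells, then $\omega$ stays close to $1$
everywhere.

\begin{lemma}[Uniform bound on the potential]\label{lem:max}
There is a constant $C_0$ with the following property. Let $m\ge1$ and
$0<\delta\le1/10$. Let $\cB$ be a finite Borel partition of $\Omega$ such that
\begin{equation}\label{eq:good}
 c\le r^2\ \text{on }B\times B,\qquad
 |\eta(B)-\mu(B)|\le\delta\mu(B)\qquad(B\in\cB).
\end{equation}
If $\delta^2\ge C_0mr^2\log(m/\delta)$, then $\|\phi_s\|_\infty\le5\delta/s$
for all $0<s\le m$, and $V=U_m$.
\end{lemma}

\begin{proof}
Drop the subscript $s$, and let $\bar\omega=\eta(B)/\mu(B)$ on each cell $B$.
For every $t\in\R$,
\begin{equation}\label{eq:level}
 \int_{\{\phi>t\}}\omega\,d\mu\le\eta(\psi>t)
 \le\int_{\{\phi>t-r^2\}}\bar\omega\,d\mu .
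\end{equation}
The first inequality holds because $\psi\circ S\ge\phi$ where $\omega>0$.
For the second, if a cell contains an atom with $\psi>t$, then feasibility
gives $\phi>t-r^2$ on the whole cell.

Put $t_k=3\delta/s+kr^2$, and recall that $\omega=1+s\phi$ and
$|\bar\omega-1|\le\delta$. Apply~\eqref{eq:level} at $t=t_{k+1}$. Since
$\omega\mu$ and $\bar\omega\mu$ both have mass one, we may also pass to
complements in~\eqref{eq:level} at $t=-t_k$. For $k\ge0$ this gives
\begin{align*}
 (1+3\delta)\,\mu(\phi>t_{k+1})&\le(1+\delta)\,\mu(\phi>t_k),\\
 (1-\delta)\,\mu(\phi\le-t_{k+1})&\le(1-3\delta)\,\mu(\phi\le-t_k).
\end{align*}
Each step gains a factor $e^{-\delta}$, so $\mu(|\phi|>t_k)\le2e^{-k\delta}$.
For $k=\lfloor\delta/(mr^2)\rfloor$ we have $t_k\le4\delta/s$, and hence
\[
 \mu(|\phi|>4\delta/s)\le3e^{-\delta^2/(mr^2)}\le3(\delta/m)^{C_0}.
\]
If $|\phi|>5\delta/s$ at some point, then $|\phi|>4\delta/s$ on a ball of
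radius $\delta/(Cm)$, whose measure is at least $(\delta/m)^2/C$. Since
$\delta/m\le1/10$, this is impossible when $C_0$ is large.

At $s=m$ we have shown $|\phi|\le K$. Each atom $z$ equals $Sx$ for some $x$
with $\omega(x)>0$, so $\phi(x)\le\psi(z)\le\phi(z)$ and $|\psi(z)|\le K$.
Setting $\psi=-K$ off the atoms gives a competitor in~\eqref{eq:V}.
Thus $V=U_m$.
\end{proof}

\subsection{Linearization in \texorpdfstring{$L^2$}{L2}}
Let $f_s$ be the mean-zero solution of $(\cL+s)f_s=\eta-\mu$, defined by
\[
 \langle f_s,h\rangle=\eta\bigl((\cL+s)^{-1}h\bigr)
 \qquad\text{for }h\in L^2(\mu),\ \mu(h)=0 .
\]
By~\eqref{eq:facts}, this defines $f_s\in L^2(\mu)$ with $\|f_s\|\le C$. In an
orthonormal eigenbasis $(e_j)$ of $\cL$, its coefficients are
$\eta(e_j)/(\lambda_j+s)$.

\begin{lemma}[Linearization]\label{lem:lin}
If $s\|\phi_s\|_\infty\le1/2$, then
$\|\phi_s-f_s\|^2\le C\|\phi_s\|_\infty U_0$.
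\end{lemma}

\begin{proof}
Drop the subscript on $\phi_s,\psi_s$ and put $\xi(x)=Sx-x$. Now
$1/2\le\omega\le3/2$, so $\phi=\psi^c$ everywhere. We have
$c(x,Sx)=\psi(Sx)-\phi(x)\le\phi(Sx)-\phi(x)$. Together with~\eqref{eq:env},
this gives
\begin{equation}\label{eq:xi}
 \|\xi\|_\infty^2\le C\|\phi\|_\infty,\qquad \|\xi\|^2\le CU_0 .
\end{equation}
Differentiating $D$ in $x$ yields, almost everywhere,
\begin{equation}\label{eq:grad}
 \nabla\phi(x)=T(x+\xi)-T(x)=H(x)\xi+O(|\xi|^2).
\end{equation}

\emph{The interpolating maps are injective.}
Let $S_u(x)=x+u\xi(x)$ for $0<u<1$, and suppose $Sx=z\ne z'=Sx'$. The definition
of $S$ gives $D(x,z)+D(x',z')\le D(x,z')+D(x',z)$, that is,
$(x-x')\cdot(Tz-Tz')\ge0$. Since $(z-z')\cdot(Tz-Tz')>0$, we get
$(S_ux-S_ux')\cdot(Tz-Tz')>0$. Distinct cells of $S$ therefore have disjoint
images under $S_u$. On each cell, $S_u$ is a homothety of ratio $1-u$.
It takes values in $\Omega$ by convexity, and on a torus it commutes with
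lattice translations. Consequently,
\begin{equation}\label{eq:push}
 \|k\circ S_u\|\le C(1-u)^{-1}\|k\|\qquad(k\in L^2(\mu)).
\end{equation}

\emph{The weak equation.}
For smooth $g$, Taylor's formula in
$\eta(g)=\int g(x+\xi)\,\omega\,d\mu$ gives
\[
 \eta(g)=\mu(g)+s\langle g,\phi\rangle+\int\nabla g\cdot\xi\,\omega\,d\mu
 +\int_0^1(1-u)\int(D^2g\circ S_u)[\xi,\xi]\,\omega\,d\mu\,du .
\]
By~\eqref{eq:push}, the last term is at most
$C\|\xi\|_\infty\|\xi\|\,\|D^2g\|$ in absolute value. By~\eqref{eq:grad},
$|\omega\xi-H^{-1}\nabla\phi|\le(s\|\phi\|_\infty+C\|\xi\|_\infty)|\xi|$. Hence
\begin{equation}\label{eq:weak}
 \bigl|\eta(g)-\mu(g)-s\langle g,\phi\rangle-\cE(g,\phi)\bigr|
 \le C\|\xi\|\bigl\{\|\xi\|_\infty\|g\|_{W^{2,2}}
       +s\|\phi\|_\infty\|\nabla g\|\bigr\}.
\end{equation}
This extends to all $g\in W^{2,2}(\Omega)$ by density, because convergence
in $W^{2,2}$ is uniform in two dimensions.

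\emph{The test function.}
Take $h=\phi-f_s$, which has mean zero, and $g=(\cL+s)^{-1}h$. The left side
of~\eqref{eq:weak} equals
$|\langle f_s,h\rangle-\langle\phi,h\rangle|=\|h\|^2$. The spectral theorem
gives $\|\cL g\|\le\|h\|$ and $\cE(g,g)\le\|h\|^2/s$. Using~\eqref{eq:facts},
we obtain
\[
 \|h\|\le C\|\xi\|\bigl(\|\xi\|_\infty+\sqrt s\,\|\phi\|_\infty\bigr).
\]
The lemma follows from~\eqref{eq:xi} and $s\|\phi\|_\infty\le1/2$.
\end{proof}

\subsection{Proof of the reduction}\label{subsec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:screen}]
\emph{The good event.}
Put $r=\log n/(\delta\sqrt n)$. The assumptions give $\delta\ge n^{-1/4}$,
$r\le1$, $m/\delta\le n$, and $\delta^2\ge mr^2\log^2n$. Let $\cB$ be the
Voronoi partition of a maximal $r/C$-separated set. It has at most $Cn$ cells,
each with $c\le r^2$ on $B\times B$ and $\mu(B)\ge r^2/C$.
For $\Sigma_B=\sum_{j\le n}E_j\1_B(Z_j)$ and $\theta<1$,
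\[
 \log\E e^{\theta(\Sigma_B-n\mu(B))}\le n\mu(B)\,\frac{\theta^2}{1-\theta}.
\]
Taking $\theta=\pm\delta/12$ shows that
$|\Sigma_B-n\mu(B)|\le\delta n\mu(B)/3$ except with probability
$2e^{-n\mu(B)\delta^2/72}\le2e^{-(\log n)^2/C}$. Since
$\eta(B)=\Sigma_B/\Sigma_\Omega$, condition~\eqref{eq:good} holds on an event
$\cG$ with $\PP(\cG^c)=O(n^{-4})$.

\emph{The comparison on $\cG$.}
Let $I=\int_0^m\|f_s\|^2\,ds$. On $\cG$, Lemmas~\ref{lem:opt}
and~\ref{lem:max} give $2(U_0-V)=\int_0^m\|\phi_s\|^2\,ds$ and
$\|\phi_s\|_\infty\le\min\{C,5\delta/s\}$. Lemma~\ref{lem:lin} and the triangle
inequality in $L^2(0,m)$ then yield
\begin{equation}\label{eq:key}
 \bigl|\sqrt{2(U_0-V)}-\sqrt I\,\bigr|^2
 \le CU_0\int_0^m\min\{1,\delta/s\}\,ds\le C\delta U_0\log n .
\end{equation}
We always have $U_0+V+I\le Cn$, so $\cG^c$ contributes $O(n^{-2})$ to $n$ times
the expectation of each of these quantities. Since
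$\E\,\eta(e_j)^2=\E\sum_iw_i^2=2/(n+1)$,
\begin{equation}\label{eq:EI}
 n\,\E I=\frac{2n}{n+1}R(m)\le C\log n .
\end{equation}

\emph{A rough bound.}
First use~\eqref{eq:key} with $\delta=\log^{-2}n$ and $m=n\log^{-12}n$. For
large $n$ its right side can be absorbed, giving $U_0\le2(V+I)$ on $\cG$.
Here $V\le2K=10(\log^{10}n)/n$, so $u_n\le C\log^{10}n$.

\emph{Conclusion.}
Return to the given $m$ and $\delta$, and let $Y$ be the right side
of~\eqref{eq:key}. Then $n\,\E Y\le C\delta\log^{11}n$, and
$|2(U_0-V)-I|\le2\sqrt{IY}+Y$ on $\cG$. Taking expectations and using
Cauchy--Schwarz and~\eqref{eq:EI} proves the theorem.
\end{proof}

\section{Evaluating the capped cost by subdivision}\label{sec:sub}
We now show that the expected capped cost is the integral of a universal
local quantity. Definition~\eqref{eq:V} makes sense on any Borel set $B$, for
any cost $c\ge0$ and any finite measures $\mu,\eta$ on $B$, whose masses need
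not agree. Denote the resulting value by $V(B)$.

The \emph{reference model} lives on $\R^2$ and has cost $|x-z|^2/2$. Its source
is Lebesgue measure, and its target is a unit-intensity Poisson process whose
points carry independent mean-one exponential masses. Write
$V^{\rm ref}_{a,\delta}(B)$ for its capped cost with $m=a$ and cap
$\kappa=5\delta/a$, and define
\[
 v(a,\delta)=\limsup_{L\to\infty}L^{-2}\,\E V^{\rm ref}_{a,\delta}([0,L]^2).
\]
Multiplying the potentials by $a$ shows that $av(a,\delta)$ is nondecreasing in
$a$. In particular, $v$ is measurable in $a$.

\begin{theorem}[The capped cost]\label{thm:sub}
If $0<\delta\le1/10$ and $K=5\delta/m\le1/C$, then
\[
 n\,\E V=\int_\Omega v\Bigl(\frac m{n\rho_H},\delta\Bigr)\,dA_H
          +O\bigl(nK^{5/4}+\sqrt n\,K\bigr).
\]
\end{theorem}

\subsection{Stability and almost additivity}
\begin{lemma}[Consequences of the cap]\label{lem:cap}
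The capped cost has the following properties.
\begin{enumerate}
\item[(i)] $0\le V(B)\le K\{\mu(B)+\eta(B)\}$.
\item[(ii)] Replacing $\mu,\eta$ by $\mu',\eta'$ changes $V(B)$ by at most
$2K\{|\mu-\mu'|(B)+|\eta-\eta'|(B)\}$.
\item[(iii)] If $0<\theta\le1$ and $c'\ge\theta c$ on $B\times B$, then the
capped cost for $c'$ is at least $\theta V(B)$.
\item[(iv)] Let $(B_i)$ be a finite Borel partition of $B$. Let $N$ be a Borel
set containing every $z\in B$ such that $c(x,z)<2K$ for some $x$ in a
different piece. Then
\[
 0\le\sum_iV(B_i)-V(B)\le2K\eta(N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold because $(0,0)$ is a competitor, the set of competitors
does not depend on the measures, and $mK\le1/2$. For (iii), multiply a
competitor by $\theta$ and note that
$J_m(\theta\phi,\theta\psi)\ge\theta J_m(\phi,\psi)$.

For (iv), restricting a competitor to the pieces gives the first inequality.
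Conversely, take a competitor on each piece, paste them together, and reset
$\psi=-K$ on $N$. This lowers the objective by at most $2K\eta(N)$. The new
pair is feasible on $B$. Indeed, if $z\in N$, then $\psi(z)-\phi(x)\le0$. If
$z\notin N$ and $x$ lies in another piece, then
$\psi(z)-\phi(x)\le2K\le c(x,z)$.
\end{proof}

Part (i) gives $0\le v(a,\delta)\le2\kappa$. Part (iv) shows that $v$ can be
read off from any large parallelogram.

\begin{lemma}[Parallelograms]\label{lem:par}
Every parallelogram $P$, with area $|P|$ and perimeter $\per P$, satisfies
\[
 0\le\E V^{\rm ref}_{a,\delta}(P)-|P|\,v(a,\delta)\le4\kappa^{3/2}\per P .
\]
\end{lemma}

\begin{proof}
In this proof, implied constants depend on $P$ and $\kappa$. Partition
$[0,L]^2$ into $k=L^2/|P|+O(L)$ translates of $P$ and a remainder of area
$O(L)$. Let $N$ consist of the remainder and the points of each translate within
$2\sqrt\kappa$ of its boundary. Its area is at most
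$2k\sqrt\kappa\per P+O(L)$. Parts (i) and (iv) of Lemma~\ref{lem:cap} give
\[
 0\le k\,\E V^{\rm ref}_{a,\delta}(P)-\E V^{\rm ref}_{a,\delta}([0,L]^2)+O(L)
 \le4k\kappa^{3/2}\per P+O(L).
\]
Divide by $k$ and let $L\to\infty$ along a sequence realizing the upper limit.
\end{proof}

\subsection{Comparing cells with the reference model}
\begin{proof}[Proof of Theorem~\ref{thm:sub}]
\emph{A Poisson sample.}
Extend $(Z_j)$ to an infinite independent sequence, let $n'$ be an independent
Poisson variable of mean $n$, and put
$\eta'=n^{-1}\sum_{j\le n'}E_j\delta_{Z_j}$. Then
\[
 \E|\eta-\eta'|(\Omega)\le\E\Bigl|1-\frac1n\sum_{j\le n}E_j\Bigr|
    +\frac{\E|n'-n|}n\le\frac2{\sqrt n}.
\]
By Lemma~\ref{lem:cap}(ii), replacing $\eta$ by $\eta'$ changes $n\,\E V$ by
$O(\sqrt n\,K)$. We work with $\eta'$ from now on; its mean is $\mu$.

\emph{Subdivision.}
Put $\ell=K^{1/4}$. Partition $\Omega$, or a fundamental parallelogram of the
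torus, into grid squares $B$ of side $\ell$ and a remainder of area $O(\ell)$.
Since $c\ge d^2/C$, we may take $N$ in Lemma~\ref{lem:cap}(iv) to be the set of
points within $C\sqrt K$ of the boundary of one of the squares. It has measure
$O(\sqrt K/\ell)$. Using part (i) on the remainder, we get
\begin{equation}\label{eq:cells}
 n\,\E V=\sum_Bn\,\E V(B)+O\bigl(nK\ell+nK^{3/2}/\ell\bigr).
\end{equation}

\emph{Freezing the coefficients.}
Fix a square $B$ and any $x_0\in B$, and let $H_0,p_0,\rho_0$ be the values of
$H,p,\rho_H$ at $x_0$. By~\eqref{eq:D},
$c(x,z)=(1+O(\ell))\frac12H_0[x-z,x-z]$ on $B\times B$, and $p=p_0+O(\ell)$
on $B$. Replace $c$ by this quadratic form, and replace $p$ by $p_0$ both in
$\mu$ and in the Poisson intensity. Couple the two Poisson processes so that
they share the points of intensity $n\min\{p,p_0\}$, with the same masses. By
Lemma~\ref{lem:cap}(i)--(iii), $n\,\E V(B)$ changes by $O(nK\ell|B|)$.

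\emph{Rescaling.}
The map $y=(n\rho_0H_0)^{1/2}x$ has Jacobian $np_0$. It sends $B$ to a
parallelogram $P$ of area $np_0|B|$ and perimeter $O(\sqrt n\,\ell)$. It sends
the frozen measures to $1/n$ times those of the reference model, and the frozen
cost to $1/(n\rho_0)$ times the reference cost. Multiplying the potentials by
$n\rho_0$ shows that $n$ times the expected frozen capped cost equals
\[
 \frac1{n\rho_0}\,\E V^{\rm ref}_{a,\delta}(P),\qquad
 a=\frac m{n\rho_0},\qquad \kappa=n\rho_0K=\frac{5\delta}a .
\]
Since $p_0/\rho_0=\sqrt{\det H_0}$, Lemma~\ref{lem:par} gives
\[
 n\,\E V(B)=|B|\Bigl\{\sqrt{\det H_0}\;v\Bigl(\frac m{n\rho_0},\delta\Bigr)
        +O\bigl(nK\ell+nK^{3/2}/\ell\bigr)\Bigr\}.
\]
Average over $x_0\in B$ and substitute into~\eqref{eq:cells}. The integrand
$v(m/(n\rho_H),\delta)$ is $O(nK)$, so its integral over the remainder is
$O(nK\ell)$. With $\ell=K^{1/4}$, all these errors are $O(nK^{5/4})$.
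\end{proof}

\section{The mean-cost formula}\label{sec:formula}
We combine Theorems~\ref{thm:screen} and~\ref{thm:sub}. Take
\begin{equation}\label{eq:range}
 a\asymp n^{-1/5},\qquad\delta\asymp n^{-1/21},\qquad m=na\asymp n^{4/5}.
\end{equation}
Since $4/21<1/5$, both theorems apply for large $n$. Their errors are of order
$n^{-1/42}\log^{11}n$ and $\delta^{5/4}+\delta n^{-3/10}$. Hence
\begin{equation}\label{eq:master}
 u_n=\int_\Omega v(a/\rho_H,\delta)\,dA_H+R(m)+O(n^{-1/45}),
\end{equation}
uniformly over~\eqref{eq:range} for any fixed choice of the implied constants.
We will twice use the following consequence of summing over dyadic scales:
if $y_{n'}-y_n=O(n^{-1/45})$ whenever $n\le n'\le2n$, then $y_n$ has a limit
$y$, and $y_n=y+O(n^{-1/45})$.

\subsection{The universal constant}
Apply~\eqref{eq:master} to uniform sampling on the unit square $Q$, where $H$ is
the identity and $\rho_H=1$. The eigenvalues are $\pi^2(k^2+l^2)$ with
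$k,l\ge0$, so the number of positive eigenvalues at most $\lambda$ is
$\mathcal N(\lambda)=\lambda/(4\pi)+O(\sqrt\lambda)$. Therefore
\[
 R_Q'(m)=\int_0^\infty\frac{2\mathcal N(\lambda)}{(\lambda+m)^3}\,d\lambda
        =\frac1{4\pi m}+O(m^{-3/2}),
\]
and $R_Q(m)=(\log m)/(4\pi)+r_Q+O(m^{-1/2})$ for a constant $r_Q$.
Equation~\eqref{eq:master} now reads
\[
 u_n^Q-\frac{\log n}{4\pi}-r_Q=v(a,\delta)+\frac{\log a}{4\pi}+O(n^{-1/45}).
\]
The left side depends only on $n$, and the main term on the right only on
$(a,\delta)$. One pair $(a,\delta)$ serves for all sample sizes between $n$ and
$2n$. The left side thus equals $b+O(n^{-1/45})$ for a universal constant $b$.
Consequently, throughout the range~\eqref{eq:range},
\begin{equation}\label{eq:v}
 v(a,\delta)=b-\frac{\log a}{4\pi}+O(n^{-1/45}).
\end{equation}

\subsection{General geometry and densities}
Return to the setting of Theorem~\ref{thm:main}. Since $\rho_H\asymp1$, we may
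use~\eqref{eq:v} with $a/\rho_H(x)$ in place of $a$. Substituting
into~\eqref{eq:master} gives, for $m\asymp n^{4/5}$,
\begin{equation}\label{eq:yn}
 y_n:=u_n-\frac{A_H}{4\pi}\log n-A_Hb-\frac1{4\pi}\int_\Omega\log\rho_H\,dA_H
 =R(m)-\frac{A_H}{4\pi}\log m+O(n^{-1/45}).
\end{equation}
This time one value of $m$ serves for all sample sizes between $n$ and $2n$.
Hence $y_n=y+O(n^{-1/45})$ for some $y\in\R$. Taking
$n=\lceil m^{5/4}\rceil$ in~\eqref{eq:yn} also shows that
\begin{equation}\label{eq:Rlim}
 R(m)-\frac{A_H}{4\pi}\log m\longrightarrow y\qquad(m\to\infty).
\end{equation}

\subsection{The spectral finite part}
It remains to identify $y$, which we do by a standard Tauberian argument.
Let $\gamma=-\int_0^\infty e^{-u}\log u\,du$ be Euler's constant, and put
\[
 g(t)=F(t)+\frac{A_H}{4\pi}\log t,\qquad h=y-\frac{A_H\gamma}{4\pi}.
\]
Termwise integration gives $\int_0^\infty e^{-u}F(u/m)\,du=R(m)$.
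Applying~\eqref{eq:Rlim} at $\theta m$, we obtain for every $\theta>0$
\begin{equation}\label{eq:laplace}
 \int_0^\infty\theta e^{-\theta u}g(u/m)\,du\longrightarrow h
 \qquad(m\to\infty).
\end{equation}
The bound $\lambda_j\ge j/C$ gives $|tg'(t)|\le C$, so
$|g(u/m)-g(u'/m)|\le C|\log(u/u')|$. By~\eqref{eq:laplace} with $\theta=1$,
the values $g(1/m)$ stay bounded. The functions $g(\cdot/m)$ are therefore
locally equicontinuous and bounded by $C(1+|\log u|)$. By dominated convergence,
each of their subsequential limits has Laplace transform $h/\theta$, and so is
the constant $h$. Thus $g(t)\to h$ as $t\downarrow0$. In other words, the
limit~\eqref{eq:h} exists and $y=h_H+A_H\gamma/(4\pi)$.

By~\eqref{eq:un}, the excess matching cost is $2u_n$. Doubling
$y_n=y+O(n^{-1/45})$ proves Theorem~\ref{thm:main}, with
$\beta=2b+\gamma/(2\pi)$.\qed

\begin{remark}[Equal target masses]
The same proof applies to the semidiscrete excess cost
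$n\{\E W_2^2(\mu,n^{-1}\sum_j\delta_{Y_j})-W_2^2(\mu,\nu)\}$. One skips
Theorem~\ref{thm:avg} and sets $E_j=1$ throughout. Then
$\E\,\eta(e_j)^2=1/n$, so $R$ is replaced by $R/2$. This halves the logarithmic,
spectral, and density terms and replaces $\beta$ by another universal constant,
in agreement with~\cite{Xu}.
\end{remark}

\appendix
\section{Two standard facts about the weighted Laplacian}\label{app}
For completeness, we recall why~\eqref{eq:facts} holds without any smoothness
of the boundary.

\paragraph{The eigenvalue bound.}
The Poincar\'e inequality gives $\lambda_1>0$. For large $j$, a grid of mesh
$Cj^{-1/2}$ cuts $\Omega$, or a fundamental parallelogram, into at most $j$
convex pieces. On a convex set, the Poincar\'e constant is at most the squared
diameter divided by $\pi^2$~\cite{PW}. Thus $\|g\|^2\le Cj^{-1}\cE(g,g)$
whenever $g$ has zero Lebesgue mean on every piece. These are at most $j$ linear
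conditions, so the min--max principle gives $\lambda_j\ge j/C$.

\paragraph{Second derivatives.}
Let $\mathsf A=pH^{-1}$, which is symmetric, Lipschitz, and uniformly elliptic.
The weak Neumann or periodic solution of
$-\diver(\mathsf A\nabla g)+g=f$ satisfies
$\|g\|_{W^{2,2}}\le C\|f\|$; see Grisvard~\cite[Chapter~3]{Grisvard}.
Indeed, suppose first that the domain and the data are smooth. The field
$\mathsf v=\mathsf A\nabla g$ is tangent to the boundary, and integration by
parts gives
\[
 \int_\Omega\bigl\{(\diver\mathsf v)^2-\tr\bigl((D\mathsf v)^2\bigr)\bigr\}\,dx
 =\int_{\partial\Omega}\varkappa\,|\mathsf v|^2\ge0,
\]
where $\varkappa\ge0$ is the boundary curvature. On a torus the right side is
zero. Since $D\mathsf v=\mathsf AD^2g+O(|\nabla g|)$ and
$\tr((\mathsf AD^2g)^2)\ge|D^2g|^2/C$, the energy estimate
$\|g\|_{W^{1,2}}\le C\|f\|$ yields the claim. The constant depends on the
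ellipticity and Lipschitz bounds, and not on $\varkappa$. Exhausting $\Omega$ by
smooth convex domains, mollifying the data, and taking weak limits gives the
general case.

Now take $f=p\,\cL g+g$ with $\mu(g)=0$. The bound
$\|g\|\le\|\cL g\|/\lambda_1$ and the embedding
$W^{2,2}(\Omega)\subset C(\Omega)$ complete the proof of~\eqref{eq:facts}.

\end{document}
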